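\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\aff}{aff}

\title{On separating sets in the face hypergraphs of polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hathcock and Yu showed that the hypergraph of $k$-faces and $(k+1)$-faces of a $d$-polytope is strongly $(d-k)$-vertex connected. We show that for $2\le k\le d-2$, removing fewer than $(d-k-1)\lceil (k+2)/2\rceil$ nodes can only split off isolated nodes. Separating two components of large degree takes at least $\frac1{k+1}\binom dk$ nodes, and at least the Tur\'an number $T(d,k+1,k)$ when $d\ge 50(k+2)^2$. The first and last of these three bounds are tight. It follows that the strong connectivity equals the minimum degree up to a threshold of order $d^k$.
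\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Balinski, it takes at least $d$ vertices to separate the graph of a $d$-polytope \cite{Bal}. Sallee \cite{Sal} and Athanasiadis \cite{Ath} proved analogues for graphs whose nodes are faces of higher dimension. For special classes of polytopes, connectivity is known to agree with the minimum degree up to a threshold. Bui, Pineda-Villavicencio and Ugon showed this for the vertex connectivity of cubical polytopes \cite{BPU}, and Pineda-Villavicencio and Ugon for the edge connectivity of simplicial polytopes \cite{PU}.

Given a convex $d$-polytope $P$, the hypergraph $\cH_k(P)$ has a node for each $k$-face and, for each $(k+1)$-face, a hyperedge consisting of the $k$-faces in it. For a set $\cB$ of nodes, $\cH_k(P)-\cB$ is obtained by removing $\cB$ and every hyperedge that contains a member of $\cB$. The hypergraph is {\bf strongly $\alpha$-vertex connected} if $\cH_k(P)-\cB$ is connected whenever $|\cB|<\alpha$. Maclagan and Yu established this property with $\alpha=d-k$ for rational polytopes \cite{MY}, and Hathcock and Yu for all polytopes \cite{HY}. Recently Lee extended the same bound from normal fans to uniquely balanced polyhedral complexes \cite{Lee}.

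The bound $d-k$ is attained by isolating a single node in a simple polytope. Our first result determines the cost of any other kind of separation. We call a component {\bf nontrivial} if it contains a hyperedge.

\begin{theorem}\label{thm:one}
Let $P$ be a $d$-polytope and $2\le k\le d-2$. If
\[
|\cB|<(d-k-1)\left\lceil\frac{k+2}{2}\right\rceil,
\]
then $\cH_k(P)-\cB$ has exactly one nontrivial component.
\end{theorem}

The {\bf degree} of a $k$-face is the number of $(k+1)$-faces of $P$ containing it, and $\delta_k(P)\ge d-k$ denotes the minimum degree. Isolating a node takes at least as many nodes as its degree, so Theorem~\ref{thm:one} contains the theorem of Hathcock and Yu for these $k$.

Our second result gives a much larger bound in the absence of nodes of small degree. A component of $\cH_k(P)-\cB$ is {\bf thick} if each of its nodes has degree greater than $|\cB|$ in $P$. A {\bf Tur\'an system} on a $d$-set is a family of $k$-subsets such that every $(k+1)$-subset contains one of them. Its least possible size is the Tur\'an number $T(d,k+1,k)$. For all $d>k\ge1$,
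\begin{equation}\label{eq:pik}
\frac1{k+1}\binom dk\le T(d,k+1,k)\le\frac{6.239}{k+1}\binom dk ,
\end{equation}
by double counting and by a theorem of Pikhurko \cite[Theorem 1.1]{Pik}, respectively.

\begin{theorem}\label{thm:two}
Let $P$ be a $d$-polytope and $1\le k\le d-2$. Suppose that $\cH_k(P)-\cB$ has at least two thick components. Then
\begin{enumerate}
\item[(a)] $|\cB|\ge\frac1{k+1}\binom dk$, and
\item[(b)] $|\cB|\ge T(d,k+1,k)$ if $d\ge50(k+2)^2$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Let $1\le k\le d-2$, and let $\theta$ be the largest of the bounds in Theorems~\ref{thm:one} and~\ref{thm:two} that apply to $d$ and $k$. For every $d$-polytope $P$, the hypergraph $\cH_k(P)$ is strongly $\min\{\delta_k(P),\theta\}$-vertex connected. If $\delta_k(P)\le\theta$, then its strong connectivity is exactly $\delta_k(P)$.
\end{corollary}

In particular, for $2\le k\le d-2$ the bound of \cite{HY} is attained if and only if some $k$-face has degree $d-k$. Our bounds are tight in the following sense.

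\begin{theorem}\label{thm:tight}
\leavevmode
\begin{enumerate}
\item[(a)] The bound in Theorem~\ref{thm:one} is best possible for all $2\le k\le d-2$.
\item[(b)] For $k\ge1$ and $d\ge2k+4$, there is a $d$-polytope in which removing $T(d,k+1,k)$ nodes leaves at least two thick components.
\item[(c)] For $k\ge1$ and $d$ sufficiently large, there is a $d$-polytope $P$ with $\delta_k(P)>\binom{d+k}{k}$ such that $\cH_k(P)$ is disconnected by removing at most $\binom{d+k}{k}$ nodes.
\end{enumerate}
\end{theorem}

Thus Theorem~\ref{thm:two}(b) is exact, and Theorem~\ref{thm:two}(a) is within an absolute constant factor of the truth whenever $d\ge 2k+4$. We do not know whether the condition on $d$ in Theorem~\ref{thm:two}(b) can be dropped. For fixed $k$, the best threshold in Corollary~\ref{cor} has order $d^k$; we do not determine its leading constant. Finally, the assumption $k\ge 2$ in Theorem~\ref{thm:one} is needed: for $k=1$, removing $d-1$ vertical edges from a prism over a simplex separates the top from the bottom.

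\section{Proof of the first result}\label{sec:one}

Throughout, $P\subset\mathbb R^d$ is a $d$-polytope, $1\le k\le d-2$, and $\cB$ is a set of $k$-faces. A hyperedge is {\bf dead} if it contains a removed node, and {\bf live} otherwise. We count $\emptyset$ and $P$ as faces, and write $F\vee G$ for the smallest face containing $F$ and $G$. A {\bf cover} of $G$ is a face of dimension $\dim G+1$ containing $G$. The faces containing $G$ are identified with the faces of the face figure $P/G$, a polytope of dimension $d-\dim G-1$ whose vertices are the covers of $G$. For a finite set $X$, we write $\cH_k(X)$ for the hypergraph of the simplex with vertex set $X$. Its nodes are the $(k+1)$-subsets of $X$, and its hyperedges are given by the $(k+2)$-subsets.

We will compare $P$ with a simplex in one way for each flag. Let $I=\{0,\dots,d\}$, and let $\Phi$ be a flag of faces $\emptyset=F_{-1}\subset F_0\subset\dots\subset F_d=P$. The {\bf label} and the {\bf carrier} of a face $F$ are
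\[
\ell(F)=\{i\in I: F_i\subseteq\aff(F\cup F_{i-1})\},\qquad
c(F)=\{i\in I:F_i\subseteq F\vee F_{i-1}\}.
\]
Both are monotone in $F$, and $\ell(F)\subseteq c(F)$. As $i$ runs from $-1$ to $d$, the dimension of $\aff(F\cup F_i)$ rises from $\dim F$ to $d$. It stays the same at the steps $i\in\ell(F)$ and rises by one at the others. Hence $|\ell(F)|=\dim F+1$. Moreover,
\begin{equation}\label{eq:initial}
F\subseteq F_j\iff c(F)\subseteq\{0,\dots,j\}\iff\ell(F)\subseteq\{0,\dots,j\}.
\end{equation}
The forward implications are clear. Conversely, if $F\not\subseteq F_j$, then the least $i$ with $F\subseteq F_i$ exceeds $j$ and belongs to $\ell(F)$.

For $S\subseteq I$, let $K_S$ be the complex of faces $F$ with $c(F)\subseteq S$. The next lemma is a combinatorial form of Gr\"unbaum's theorem that every polytope is a refinement of a simplex \cite{Gru}. We include a proof because we need the explicit description of $K_S$.

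\begin{lemma}\label{lem:refine}
The complex $K_S$ is pure of dimension $|S|-1$, and its maximal faces are connected through faces of codimension one.
\end{lemma}

\begin{proof}
We use induction on $d$. The cases $d=0$ and $S=\emptyset$ are clear. Put $v=F_0$ and $s=|S\setminus\{0\}|$. For $i\ge1$ we have $i\in c(F)$ if and only if $i\in c(F\vee v)$, while $0\in c(F)$ if and only if $v\subseteq F$. Apply the induction hypothesis to $P/v$. It shows that the maximal faces $G\supseteq v$ with $c(G)\subseteq S\cup\{0\}$ have dimension $s$ and are connected through $(s-1)$-faces containing $v$. If $0\in S$, these are the maximal faces of $K_S$, and we are done.

If $0\notin S$, then $K_S$ is the union, over these $G$, of the complexes $A_G$ of faces of $G$ missing $v$. Each $A_G$ is pure of dimension $s-1$, since a face missing $v$ lies in a facet missing $v$. It is connected through codimension one because, dually, the vertices of a polytope outside a given facet induce a connected graph. (From any such vertex, follow an increasing path to the face farthest from the facet.) If $G$ and $G'$ share an $(s-1)$-face containing $v$, then a facet of this face missing $v$ is an $(s-2)$-face of both $A_G$ and $A_{G'}$. The lemma follows.
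\end{proof}

The labels of the members of $\cB$ are nodes of $\cH_k(I)$, and we set
\[
\cS_\Phi=\cH_k(I)-\{\ell(B):B\in\cB\}.
\]
If $S$ is a hyperedge of $\cS_\Phi$, then $K_S$ contains no member of $\cB$. By Lemma~\ref{lem:refine}, all $k$-faces of $K_S$ then lie in a single nontrivial component of $\cH_k(P)-\cB$, which we denote by $[S]_\Phi$. If two hyperedges share a node $\sigma$, their complexes share a $k$-face of $K_\sigma$. Therefore $[S]_\Phi$ depends only on the component of $\cS_\Phi$ containing $S$.

Two flags are {\bf adjacent} if they differ in exactly one face. Recall that any two flags of a polytope are joined by a sequence of adjacent flags.

\begin{lemma}\label{lem:adjacent}
Let $\Phi'$ be obtained from $\Phi$ by replacing $F_i$ with $F_i'\ne F_i$, where $0\le i<d$. Let $S$ be a hyperedge of $\cS_\Phi$ containing $i+1$, and let $S'$ be its image under the transposition of $i$ and $i+1$. Then $S'$ is a hyperedge of $\cS_{\Phi'}$, and $[S']_{\Phi'}=[S]_\Phi$.
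\end{lemma}

\begin{proof}
Let $\lambda$ be either $\ell$ or $c$, and let $\lambda'$ be its counterpart for $\Phi'$. The sets $\lambda(F)$ and $\lambda'(F)$ agree outside $\{i,i+1\}$. Also, $i\in\lambda(F)$ implies $i+1\in\lambda'(F)$, since $F_i\cup F_i'$ affinely spans $F_{i+1}$. It follows that $\lambda'(F)\subseteq S'$ implies $\lambda(F)\subseteq S$: this is immediate if $i\in S$, and otherwise $i+1\notin S'$ forces $i\notin\lambda(F)$. Taking $\lambda=\ell$ shows that $S'$ is a hyperedge of $\cS_{\Phi'}$. Taking $\lambda=c$ shows that the complex of $S'$ for $\Phi'$ is contained in $K_S$.
\end{proof}

Next we treat the simplex, in complementary notation. Let $J_{m,s}$ be the Johnson graph on the $m$-subsets of an $(m+s)$-set, in which the neighbors of $X$ are the sets $X-x+z$ with $x\in X$ and $z\notin X$. For $a=0$, the following lemma is the known fact that $J_{m,s}$ is $ms$-connected.

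\begin{lemma}\label{lem:johnson}
Let $m\ge1$ and $s\ge2$, and let $\cA$ consist of $a$ sets of size $m+1$ and $b$ sets of size $m$. Suppose that deleting all $m$-sets contained in members of $\cA$ leaves $J_{m,s}$ with at least two components. Then
\begin{enumerate}
\item[(i)] $2a+b\ge ms$, and
\item[(ii)] $a\ge m\lceil s/2\rceil$ if $b=0$ and $s\ge4$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $m+s$. For $m=1$ the graph is complete, and there is nothing to prove. For $s=2$, pass to complements. Then $a$ vertices and $b$ edges are deleted from a complete graph on $m+2$ vertices, leaving two components with at least two vertices each. This requires $b\ge2(m-a)$.

Now let $m\ge2$ and $s\ge3$. For even $s$, (ii) follows from (i), so in proving (ii) we assume $s=2t-1$ with $t\ge3$. Color one component red and the others blue. We use the following observation.
\begin{itemize}
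\item[$(*)$] If $X$ survives, then a member of $\cA$ containing $X-x+z$ does not contain $x$. So it contains at most two neighbors of $X$, both with the same $x$, and only one if it has size $m$.
\end{itemize}

\emph{Case 1: some element $v$ lies in both a red and a blue set.} Write $a=a_0+a_1$ and $b=b_0+b_1$, where $a_1$ and $b_1$ count the members containing $v$. The sets containing $v$ form a copy of $J_{m-1,s}$. By induction $2a_1+b_1\ge(m-1)s$, and in the situation of (ii), $a_1\ge(m-1)t$. Thus if (i) fails then $2a_0+b_0\le s-1$, and if (ii) fails then $a_0\le t-1$, which again gives $2a_0+b_0\le s-1$.

By $(*)$, every surviving $X\ni v$ then has a surviving neighbor $X-v+z$. So both colors occur among the sets avoiding $v$. These form a copy of $J_{m,s-1}$, from which each of the $a_1$ larger members through $v$ deletes a single set. By induction,
\[
m(s-1)\le2a_0+b_0+a_1 .
\]
If (i) fails, the right side is at most $\frac12\bigl((2a+b)+(2a_0+b_0)\bigr)\le\frac12(ms+s-2)$, which gives $(m-1)(s-2)\le0$. If (ii) fails, the right side is $a+a_0\le mt+t-2$, which gives $(m-1)(t-2)\le0$. Both are impossible.

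\emph{Case 2: the ground set has a partition $U\cup W$ with all red sets in $U$ and all blue sets in $W$.} Then every $m$-set meeting both parts is deleted. Fix a red set $X$ and a blue set $Y$.

Suppose $m=2$. A triple contains at most two pairs meeting both parts, so $2a+b\ge|U||W|\ge2s$. For (ii), if $|U|,|W|\ge3$ then $2a\ge3(s-1)\ge4t$. Otherwise all neighbors of $X$ or all neighbors of $Y$ are deleted, and $(*)$ gives $a\ge2t$.

Suppose $m\ge3$. The neighbors $X-x+z$ with $z\in W$ and the neighbors $Y-y+z'$ with $z'\in U\setminus X$ are all deleted. No member of $\cA$ contains a set of each kind, since it would have at least $2m-1>m+1$ elements. As $|W|+|U\setminus X|=s$, observation $(*)$ gives $2a+b\ge ms$. For $b=0$ it gives $a\ge m\lceil|W|/2\rceil+m\lceil|U\setminus X|/2\rceil\ge m\lceil s/2\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Put $m=d-k-1$ and $t=\lceil(k+2)/2\rceil$. We first check that $T_d=T(d,k+1,k)$ is at least $mt$. For $m=1$ this holds because each $k$-set lies in two of the $k+2$ sets of size $k+1$. For $m\ge2$, deleting each element in turn from a Tur\'an system gives $(d-k)T_d\ge d\,T_{d-1}$. So by induction
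\[
T_d\ge\frac{m+k+1}{m+1}(m-1)t\ge(m-1)t+\frac{kt}3>mt-1,
\]
where the last step uses $t=2$ when $k=2$.

Now let $|\cB|<mt$, let $\Phi$ be a flag, and let $j\in I$. Choose a $k$-subset of $\ell(B)\setminus\{j\}$ for each $B\in\cB$. These are too few to form a Tur\'an system on $I\setminus\{j\}$, so some $(k+1)$-set $\sigma\subseteq I\setminus\{j\}$ contains none of them. Then $\sigma\cup\{j\}$ is a hyperedge of $\cS_\Phi$. Thus every index lies in a hyperedge of $\cS_\Phi$.

Apply Lemma~\ref{lem:johnson}(ii), with $s=k+2$, to the complements of the labels. It shows that all hyperedges $S$ of $\cS_\Phi$ lie in one component, so $[S]_\Phi$ depends only on $\Phi$. By Lemma~\ref{lem:adjacent} and the previous paragraph, it is the same for adjacent flags. Hence it is one component $\Gamma$ for all flags.

Finally, let $E$ be any live $(k+1)$-face, and choose a flag with $F_{k+1}=E$. By \eqref{eq:initial}, $S=\{0,\dots,k+1\}$ is a hyperedge of $\cS_\Phi$ and $E\in K_S$. Therefore $E$ belongs to $\Gamma$.
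\end{proof}

\section{Proof of the second result}\label{sec:two}

A component $\Gamma$ of $\cH_k(P)-\cB$ {\bf touches} a face $G$ if some node of $\Gamma$ contains $G$. Both parts of Theorem~\ref{thm:two} use thickness only through the following lemma.

\begin{lemma}\label{lem:span}
Let $\Gamma$ be a thick component touching a face $G$ with $\dim G<k$. Then the covers of $G$ that are touched by $\Gamma$ or belong to $\cB$ affinely span $\mathbb R^d$. In particular, there are at least $d-\dim G$ of them.
\end{lemma}

\begin{proof}
Fix a node $F\supset G$ of $\Gamma$. There is no injective map $E\mapsto B_E$ from the live covers of $F$ to $\cB$ with $E\subseteq B_E\vee F$. Indeed, no $B_E$ could lie in a dead cover of $F$, and distinct dead covers contain distinct members of $\cB$, so $F$ would have degree at most $|\cB|$. In each of the next two paragraphs we reach a contradiction by constructing such a map.

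Let $\dim G=k-1$, and suppose that all covers of $G$ in $\Gamma\cup\cB$ lie in a hyperplane $H$. For a live cover $E$ of $F$, let $F'\in\Gamma$ be the other $k$-face between $G$ and $E$. Choose a cover $E'$ of $F'$ not contained in $H$. The other $k$-face between $G$ and $E'$ is not contained in $H$, so it is not in $\Gamma\cup\cB$. Hence $E'$ is dead, and it contains some $B_E\in\cB$ with $G\not\subseteq B_E$. Then $E'=B_E\vee G$, $F'=E'\cap H$ and $E=F'\vee F$. So $B_E$ determines $E$, and $E\subseteq B_E\vee F$.

Let $\dim G=k-2$, and suppose that all nodes of $\Gamma$ containing $G$ lie in a hyperplane $H$. For a live cover $E$ of $F$, choose a $(k-1)$-face $R$ with $G\subset R\subset E$ and $R\not\subseteq F$. Then $\Gamma$ touches $R$, so by the previous case $R$ has a cover $B_E\in\cB$ not contained in $H$. Now $R=B_E\cap H$ and $E=R\vee F$. Again $B_E$ determines $E$, and $E\subseteq B_E\vee F$.

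Finally, let $\dim G\le k-2$. The last paragraph, applied to a $(k-2)$-face between $G$ and $F$, shows that the nodes of $\Gamma$ containing $G$ span $\mathbb R^d$. Each such node is spanned by the covers of $G$ that it contains, and $\Gamma$ touches these covers.
\end{proof}

For part (a) we find many dead faces, of which each removed node accounts for only a few. As in \cite{Ath}, the induction passes to face figures and applies Balinski's theorem there.

Let $\Gamma_1\ne\Gamma_2$ be thick components and put $m=d-k-1$. Given a set $\cU$ of faces, call a face {\bf free} if it contains no member of $\cU$. A pair $(G,\cU)$ is {\bf admissible} if
\begin{itemize}
\item $|\cU|\le m$, and $G$ is a free face of dimension less than $k$ touched by $\Gamma_1$, and
\item either $\Gamma_2$ touches $G$, or $G$ has a free cover not touched by $\Gamma_1$.
\end{itemize}

\begin{lemma}\label{lem:count}
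Let $(G,\cU)$ be admissible, and put $j=k-\dim G$ and $e=m-|\cU|$. There is a family of $\binom{j+e}{j}$ free dead $(k+1)$-faces containing $G$ such that every $k$-face of $P$ lies in at most $e+1$ of them.
\end{lemma}

\begin{proof}
The graph of $P/G$ is $(m+1)$-connected by Balinski's theorem, so it stays connected after any $m$ deletions of vertices or edges. A face containing $G$ contains $U\in\cU$ exactly when it contains $U\vee G\ne G$. Hence the subgraph $L$ of free vertices and edges arises from at most $|\cU|$ such deletions. By Lemma~\ref{lem:span}, if $\Gamma_i$ touches $G$, then at least $m+2-|\cU|\ge2$ vertices of $L$ are touched by $\Gamma_i$ or belong to $\cB$. We now use induction on $j+e$.

Let $j=1$. We only need $e+1$ dead edges in $L$. If there were at most $e$, the live edges would connect all vertices of $L$. Then no vertex of $L$ would be in $\cB$, so one of them, and hence all of them, would be in $\Gamma_1$. But either alternative in the definition of admissibility provides a vertex of $L$ outside $\Gamma_1$.

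Let $j\ge2$, so that no vertex of $L$ belongs to $\cB$. We choose a vertex $v$ of $L$ as follows. If some vertex of $L$ is not touched by $\Gamma_1$, then the connected graph $L$ has an edge from a vertex $v$ touched by $\Gamma_1$ to a vertex that is not. This edge is a free cover of $v$ not touched by $\Gamma_1$. Otherwise $\Gamma_2$ touches $G$, and we let $v$ be a vertex of $L$ touched by $\Gamma_2$. In both cases $(v,\cU)$ is admissible, and so is $(G,\cU\cup\{v\})$ if $e\ge1$.

Let $\cD_1$ and $\cD_2$ be the families given by induction for these two pairs, with $\cD_2=\emptyset$ if $e=0$. The members of $\cD_1$ contain $v$ and those of $\cD_2$ do not, so together they number $\binom{j-1+e}{j-1}+\binom{j+e-1}{j}=\binom{j+e}j$. A $k$-face containing $v$ lies in at most $e+1$ members of $\cD_1$ and in none of $\cD_2$. A $k$-face $B$ not containing $v$ lies in at most $e$ members of $\cD_2$, and the only member of $\cD_1$ that can contain it is $B\vee v$.
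\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}(a)]
Apply Lemma~\ref{lem:count} to $(\emptyset,\emptyset)$. We obtain $\binom d{k+1}$ dead faces, and each member of $\cB$ lies in at most $d-k$ of them. So $|\cB|\ge\binom d{k+1}/(d-k)=\frac1{k+1}\binom dk$.
\end{proof}

For part (b) we return to the hypergraphs $\cS_\Phi$, and we need two more lemmas about the simplex. Put $r=k+1$. The first lemma uses random shortest paths, in the manner of the flow method of \cite{Sin}.

\begin{lemma}\label{lem:paths}
Let $|X|=n\ge2r$ and $N=\binom nr$. There is a positive nonincreasing function $q$ on $\{0,\dots,r\}$ such that the following hold for every node $\sigma$ of $\cH_k(X)$.
\begin{enumerate}
\item[(i)] The average of $q(|\tau\setminus\sigma|)$ over all nodes $\tau$ is at most $(r+1)^2/N$.
\item[(ii)] If $\cC$ is a set of nodes and $p=\sum_{C\in\cC}q(|C\setminus\sigma|)<1$, then $\sigma\notin\cC$, and the component of $\sigma$ in $\cH_k(X)-\cC$ has at least $(1-p)N$ nodes.
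\end{enumerate}
\end{lemma}

\begin{proof}
There are $N_j=\binom rj\binom{n-r}j$ nodes $\tau$ at distance $|\tau\setminus\sigma|=j$ from $\sigma$. Set
\[
q(j)=\frac{r+1}{N}\cdot\frac{N_j+\dots+N_r}{N_j}.
\]
This is nonincreasing because $(N_j)$ is log-concave. Since $N_jq(j)\le r+1$, we get (i). Since $q(0)=r+1$, the assumption $p<1$ implies $\sigma\notin\cC$.

Choose a node $\tau$ uniformly, and then a shortest path $\sigma=\sigma_0,\dots,\sigma_l=\tau$ uniformly. The hyperedge $\sigma_{j-1}\cup\sigma_j$ has $j$ nodes at distance $j-1$ from $\sigma$ and $r+1-j$ nodes at distance $j$. Consecutive hyperedges share a node. So for $j\ge1$, the hyperedges of the path contain at most $r+1$ nodes at distance $j$, and none unless $l\ge j$. By symmetry, a given node at distance $j$ is among them with probability at most $q(j)$. Thus the whole path is live with probability at least $1-p$.
\end{proof}

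For a set $\cC$ of nodes, let $\nu(\cC)$ be the largest number of disjoint pairs of members of $\cC$ such that the two sets in each pair share $k$ elements.

\begin{lemma}\label{lem:cover}
Let $|X|=d\ge50(r+1)^2$, and let $\cC$ be a set of fewer than $T(d,k+1,k)$ nodes. Then $\cH_k(X)-\cC$ has a component with at least $\frac34\binom dr$ nodes. Moreover, there is a family of at most $\nu(\cC)/2$ sets of size $k$ such that every node of every other component contains one of them.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:paths}(i) and \eqref{eq:pik}, the average over $\sigma$ of the sum $p$ in Lemma~\ref{lem:paths}(ii) is at most $6.239(r+1)^2/(d-k)<1/4$. This gives the large component. Let $\cY$ be the set of nodes of the other components. Fix $\nu=\nu(\cC)$ disjoint pairs as above. By maximality, each $k$-set lies in at most one unpaired member of $\cC$.

The Johnson graph on the $r$-subsets of $X$ has smallest positive Laplace eigenvalue $d$. Hence at least $d|\cY|\bigl(1-|\cY|/\binom dr\bigr)\ge\frac34d|\cY|$ of its edges leave $\cY$; see \cite{BH} for both facts. The union of the two ends of such an edge is a dead hyperedge. At each node of $\cY$, at most $r$ hyperedges contain an unpaired member, and these account for at most $r^2$ edges. Each paired member lies in fewer than $d$ hyperedges, and each of those contains at most $(r+1)^2/4$ edges leaving $\cY$. Therefore
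\[
\tfrac34d|\cY|\le r^2|\cY|+\tfrac12\nu d(r+1)^2 ,
\]
and $r^2\le d/4$ gives $|\cY|\le\nu(r+1)^2$.

Call a $k$-set heavy if it lies in at least $8r$ paired members, and popular if it lies in at least $d/2$ members of $\cY$. There are at most $\nu/4$ heavy sets and at most $2r|\cY|/d$ popular sets. By \eqref{eq:pik} and averaging over permutations of $X$, some Tur\'an system on $X$ has at most
\[
\frac{6.239}{r}\cdot\frac{2r|\cY|}{d}\le\frac{12.478}{50}\,\nu\le\frac\nu4
\]
popular members. Our family consists of these members and the heavy sets.

Suppose $\sigma\in\cY$ contains no heavy set. Then at most $8r^2$ members of $\cC$ share $k$ elements with $\sigma$, so $\sigma$ lies in at least $d-r-8r^2\ge d/2$ live hyperedges. All their nodes are in $\cY$. Thus every $k$-subset of $\sigma$ is popular, and one of these subsets belongs to the Tur\'an system.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}(b)]
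Suppose $|\cB|<T(d,k+1,k)$, and put $N=\binom{d+1}r$. Call a component of $\cS_\Phi$ giant if it has more than $N/2$ nodes. For a $d$-set $X\subset I$, let $\cC$ be the set of labels $\ell(B)$, $B\in\cB$, contained in $X$. Then $\cH_k(X)-\cC$ is a subhypergraph of $\cS_\Phi$, and $\frac34\binom dr>N/2$. So $\cS_\Phi$ has a unique giant component, and it contains the large component of Lemma~\ref{lem:cover}. Put $\Gamma_\Phi=[S]_\Phi$ for any hyperedge $S$ of the giant component. It suffices to prove two claims.

\emph{The component $\Gamma_\Phi$ does not depend on $\Phi$.} Let $\Phi$ and $\Phi'$ differ only in their $i$-faces, and let $X=I\setminus\{i+1\}$. Let $\cC$ and $\cC'$ be the sets of labels contained in $X$ for the two flags. Exchanging the flags if necessary, assume $\nu=\nu(\cC)\ge\nu(\cC')$.

For each label $\ell(B)$ with respect to $\Phi$, choose a $k$-subset of $\ell(B)\cap X$, using a common subset for each of $\nu$ disjoint pairs in $\cC$. This takes at most $|\cB|-\nu$ sets. Add the two families that Lemma~\ref{lem:cover} provides for $\cC$ and $\cC'$. We now have at most $|\cB|$ sets of size $k$, so some $r$-set $\sigma\subseteq X$ contains none of them.

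Then $S=\sigma\cup\{i+1\}$ is a hyperedge of $\cS_\Phi$. The hyperedge $S'$ of $\cS_{\Phi'}$ given by Lemma~\ref{lem:adjacent} also contains $\sigma$. Hence $\sigma\notin\cC\cup\cC'$, and by its choice $\sigma$ lies in the large components of both $\cH_k(X)-\cC$ and $\cH_k(X)-\cC'$. So $S$ and $S'$ belong to the giant components, and $\Gamma_\Phi=[S]_\Phi=[S']_{\Phi'}=\Gamma_{\Phi'}$.

\emph{Every thick component $\Gamma$ equals $\Gamma_\Phi$ for some $\Phi$.} We build a random flag. Given $F_{i-1}$, fix $d+1-i$ covers of it that affinely span $\mathbb R^d$, and choose $F_i$ uniformly among them. By Lemma~\ref{lem:span}, we may take these covers to be touched by $\Gamma$ for $i<k$, and to lie in $\Gamma\cup\cB$ for $i=k$.

Let $B\in\cB$. Condition on $F_0,\dots,F_{i-1}$, which determine $x=|\ell(B)\cap\{0,\dots,i-1\}|$. The flat $\aff(B\cup F_{i-1})$ has dimension $(i-1)+(r-x)$, so it contains at most $r-x$ of the fixed covers. Thus $i\in\ell(B)$ with conditional probability at most $(r-x)/(d+1-i)$. For a uniformly random $r$-subset $\tau\subseteq I$, the corresponding probability is exactly $(r-x)/(d+1-i)$. Revealing one index at a time, we can therefore couple the two processes so that the count for $\ell(B)$ never exceeds the count for $\tau$. With $\sigma=\{0,\dots,k\}$, this gives $|\ell(B)\setminus\sigma|\ge|\tau\setminus\sigma|$.

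Let $q$ be the function of Lemma~\ref{lem:paths} for the set $I$. Since $q$ is nonincreasing,
\[
\mathbb E\sum_{B\in\cB}q(|\ell(B)\setminus\sigma|)\le\frac{|\cB|(r+1)^2}{N}\le\frac{6.239(r+1)^2}{d+1}<\frac12 .
\]
So for some outcome $\Phi$, the node $\sigma$ lies in the giant component of $\cS_\Phi$. As $\ell(F_k)=\sigma$, we have $F_k\notin\cB$, and hence $F_k\in\Gamma$. Finally, $F_k\in K_\sigma\subseteq K_S$ for any hyperedge $S\supset\sigma$ of the giant component. Thus $\Gamma=\Gamma_\Phi$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
If $|\cB|<\delta_k(P)$, then every component of $\cH_k(P)-\cB$ is nontrivial and thick, so the first statement follows from Theorems~\ref{thm:one} and~\ref{thm:two}. For the second, take a node $F$ of minimum degree and remove one other $k$-face from each of its covers. This isolates $F$. Another node survives, since each cover has at least three $k$-faces and two covers meet only in $F$.
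\end{proof}

\section{Proof of tightness}

The examples of large degree come from a single construction. Its last step, raising degrees by attaching cyclic polytopes, is also used in \cite{PU}.

\begin{lemma}\label{lem:build}
Let $k\ge1$, $d\ge2k+4$ and $D\ge1$. Let $Q$ be a simplicial $(d-1)$-polytope, and let $\cR$ be a set of $(k-1)$-faces such that every $k$-face of $Q$ contains one of them. There are a $d$-polytope $P$ and a set $\cB=\{B_R:R\in\cR\}$ of $k$-faces such that $\cH_k(P)-\cB$ is disconnected, the degree of $B_R$ is the number of $k$-faces of $Q$ containing $R$, and all other $k$-faces have degree greater than $D$.
\end{lemma}

\begin{proof}
Triangulate $Q$ by coning from an interior point. Let $f$ be the piecewise linear function equal to $1$ at that point and to $0$ on the boundary. For each $R\in\cR$ in turn, subdivide stellarly at the barycenter of $R$ and increase the value of $f$ there slightly. (For $k=1$ only the value changes.) If each increase is small enough, $f$ stays concave, and its domains of linearity are the maximal simplices of the triangulation. The zero set of $f$ is the union of the faces of $Q$ that contain no member of $\cR$, so it has dimension less than $k$.

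Let $P_0=\{(x,h):x\in Q,\ |h|\le f(x)\}$. Its upper and lower facets, which lie in the graphs of $f$ and $-f$, are simplices, and no $k$-face lies in both graphs. Every proper face lying in neither graph is the full preimage of a face of $Q$ containing a member of $\cR$, and has dimension one more than that face. Call such faces vertical. The vertical $k$-faces are the preimages $B_R$ of the faces $R\in\cR$. The covers of $B_R$ are the preimages of the covers of $R$, and every vertical $(k+1)$-face contains some $B_R$.

Form $P$ by attaching a cyclic $d$-polytope with many vertices to each upper and each lower facet. Here we use the connected sum: after a projective transformation, two $d$-polytopes can be glued along simplex facets into a convex polytope whose proper faces are those of the two pieces, except for the glued facet \cite[Section 3.2]{RG}. Since $k+2\le d/2$, any $k+2$ vertices of a cyclic $d$-polytope span a face. So all $k$-faces outside $\cB$ now have degree greater than $D$, while the degrees of the $B_R$ are unchanged.

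Every live $(k+1)$-face lies in one of the attached polytopes, and no $k$-face lies in both an upper and a lower one. Hence $\cH_k(P)-\cB$ is disconnected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
(a) Let $P$ be the prism over a $(d-1)$-simplex, and let $A$ be a $(k+1)$-face of its bottom facet. Choose $\lceil(k+2)/2\rceil$ faces of $A$ of dimension $k-1$ so that every $k$-face of $A$ contains one of them. Since $P$ is simple, $A$ has $d-k-1$ covers. For each cover $U$ and each chosen face $R$, exactly one of the three $k$-faces between $R$ and $U$ is not contained in $A$. Remove all these faces.

Let $E\ne A$ be a $(k+1)$-face sharing a $k$-face with $A$. Then $E$ lies between some chosen $R$ and the cover $U=E\vee A$, so it is dead. Thus the $k$-faces of $A$ form a nontrivial component. The top facet contains no removed face, so there is a second nontrivial component.

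(b) Apply Lemma~\ref{lem:build} with $Q$ a simplex on $d$ vertices, $\cR$ a smallest Tur\'an system, and $D=|\cR|$.

(c) Let $Q_0$ be the free sum of $k+1$ simplices whose dimensions are as equal as possible and add up to $d-1$. It has $d+k$ vertices, and its facets are obtained by omitting one vertex from each summand. Let $\cR$ be the set of all its $(k-1)$-faces, so that $|\cR|\le\binom{d+k}k$. For large $d$, each $R\in\cR$ lies in at least
\[
\Bigl(\frac d{k+1}-k\Bigr)^{k+1}>\binom{d+k}k
\]
facets. Obtain $Q$ by stacking a new vertex on every facet of $Q_0$. A proper face of $Q$ has at most one new vertex, so every $k$-face contains a member of $\cR$. Each facet of $Q_0$ containing $R$ yields a different $k$-face of $Q$ containing $R$. Lemma~\ref{lem:build} with $D=\binom{d+k}k$ now gives the required polytope.
\end{proof}

\end{document}
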